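\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}
\hypersetup{colorlinks=true, allcolors=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\re}{Re}
\newcommand{\Pg}{\mathcal{P}_g}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Thurston spine in a Teichm\"uller curve: a short proof]
{A short proof of the Gao--Wang theorem on the Thurston spine in a Teichm\"uller curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao and Wang showed that the Thurston spine meets a certain Teichm\"uller curve
$V\subseteq\mathcal{T}_g$ in a trivalent tree, onto which $V$ retracts
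equivariantly. We give a short elementary proof. It uses a two-coloring of the
Weierstrass points, the fact that a systole cannot cross its image under an
orientation-preserving involution, and one inequality valid in every genus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{systole} of a closed hyperbolic surface is a closed geodesic of minimal
length. The systoles \emph{fill} if every component of their complement is a
disk. The surfaces of genus $g\ge2$ with this property form the \emph{Thurston
spine} $\Pg$ in the Teichm\"uller space $\mathcal{T}_g$, which Thurston
\cite{Thu} proposed as an equivariant deformation retract of $\mathcal{T}_g$.
See \cite{Ji} for a related retract, \cite{Irm} for the local structure of $\Pg$,
\cite{FB} for its dimension, and \cite{ACIS} for a computation of
$\mathcal{P}_2$.

Y.~Gao and Z.~Wang \cite{GW25} determined the part of $\Pg$ that lies in one
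Teichm\"uller curve $V$. The points of $V$ are hyperelliptic surfaces with a
rotation of order $g+1$, and taking the quotient by the rotation identifies $V$
with $\mathcal{T}_{0,4}$. Write $q:\mathcal{T}_g\to\mathcal{M}_g$ for the
projection to moduli space. Then $q(V)$ is the quotient of the thrice-punctured
sphere $\mathcal{M}_{0,4}$ by an involution, and has two punctures and one
singular point. We reprove their theorem, stated here in terms of three families
of geodesics $\alpha,\beta,\gamma$ (Section~\ref{sec:pre}) and a fundamental
triangle $F_0\subseteq V$ (Section~\ref{sec:fund}).

\begin{theorem}[see Theorem~\ref{thm:main}]\label{thm:intro}
For every $g\ge2$, the set $F_0\cap\Pg$ is the union of the two arcs
$\ell_\alpha=\ell_\gamma\le\ell_\beta$ and $\ell_\beta=\ell_\gamma\le\ell_\alpha$,
which meet where the systole is longest. The set $q(V\cap\Pg)$ is a circle about
a puncture, together with a segment from this circle to the singular point. Its
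preimage in $\mathcal{M}_{0,4}$ is a theta graph, that is, two circles with a
segment in common.
\end{theorem}

\begin{corollary}[= Corollary~\ref{cor:tree}]
The set $V\cap\Pg$ is a trivalent tree, and $V$ deformation retracts onto it
equivariantly.
\end{corollary}

The last sentence of Theorem~\ref{thm:intro} corrects the wording of
\cite[Theorem~1.1]{GW25}, where the two circles are said to be joined by the
segment. The precise form of that result, \cite[Theorem~5.4]{GW25}, is proved
here without change, and it yields the theta graph; see Remark~\ref{rem:theta}.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1.9]
\fill[gray!20] (0,1.7)--(0,1) arc (90:0:1)--(1,1.7)--cycle;
\draw (-1,1.7)--(-1,0) arc (180:0:.5) arc (180:0:.5)--(1,1.7);
\draw[dashed] (0,0)--(0,1.7);
\draw[dashed] (1,0) arc (0:180:1);
\draw[very thick] (55:1) arc (55:125:1);
\draw[very thick] (1,1)--(.574,.819)--(.5,.5);
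\draw[very thick] (-1,1)--(-.574,.819)--(-.5,.5);
\node[below] at (-1,0) {$-1$};
\node[below] at (0,0) {$0$};
\node[below] at (1,0) {$1$};
\node[above left] at (0,1) {$i$};
\node[above] at (.6,.86) {$X_M$};
\node at (.5,1.45) {$F_0$};
\end{tikzpicture}
\caption{The spine (bold, schematic) in a fundamental quadrilateral for
$\mathcal{M}_{0,4}$.}
\label{fig:spine}
\end{figure}

The proof in \cite{GW25} obtains $F_0$ from Minsky's product regions theorem. It
sorts the possible systoles into four families, finds the shortest member of
each, and removes one family by numerical estimates that depend on the genus. It
then uses convexity along Weil--Petersson geodesics and earthquake paths to show
that the two arcs meet once.

We replace these steps as follows. The rotation has two orbits of Weierstrass
points, which we call black and white. A systole that misses the Weierstrass
points can surround only one color (Lemma~\ref{lem:disk}), and this observation
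is used twice. First, by a parity argument, filling systoles must include one
that passes through both colors (Lemma~\ref{lem:bicolor}); we may take it to
belong to $\gamma$. Second, such a surrounding systole would cross $\gamma$ at
least three times, which one inequality forbids (Lemma~\ref{lem:ineq}). The
remaining candidates are compared by a single distance formula. The triangle
$F_0$ is read off from the action of $\mathrm{PGL}_2(\Z)$, and the two arcs are
given by explicit functions.

Several ingredients come from earlier work. The surfaces, the lengths of
$\alpha$ and $\beta$, and the maximum of the systole on $V$ are due to Y.~Gao and
J.~Wang \cite{GW23}. Playing the symmetries against the fact that two systoles
meet at most once is the method of \cite{GW23,GW25}, and taking a systole as the
cuff is an idea of \cite[Section~4]{GW25}. Bounding lengths by counting crossings
with cuffs is a standard device, used for instance in \cite{FBR}. Describing
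mod~$2$ homology by sets of Weierstrass points is classical \cite{Mum}. No
result of \cite{GW23} or \cite{GW25} is assumed below.

Section~\ref{sec:pre} sets up the surfaces and Section~\ref{sec:fund} the
fundamental domain. Section~\ref{sec:sys} finds the systoles, and
Section~\ref{sec:main} deduces the theorem.

\section{Basic construction}\label{sec:pre}

Throughout, $n=g+1\ge3$ and $\lambda=\cos(\pi/n)$, so that $0<\lambda<1$.

\subsection{The surfaces and their symmetries}

Take a right-angled $2n$-gon with a rotation of order $n$, whose sides have
lengths $c$ and $s$ alternately. The perpendiculars from its center to two
adjacent sides cut off a trirectangle with acute angle $\pi/n$. Hence
\cite[Theorem~2.3.1]{Bus}
\begin{equation}\label{eq:cs}
\sinh\frac c2\,\sinh\frac s2=\lambda .
\end{equation}
We regard $s$ as a strictly decreasing function of $c>0$. Doubling the polygon
along its sides of length $s$, the \emph{seams}, gives an $n$-holed sphere $Y$.
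Its boundary geodesics, the \emph{cuffs}, have length $2c$. Doubling $Y$ along
the cuffs gives a closed surface $X(c,0)=Y\cup Y'$ of genus $g$. Twisting every
cuff by the same distance $t$ gives $X=X(c,t)$. We write $\gamma$ for the family
of cuffs.

On $X(c,0)$, let $\rho$ be the rotation of order $n$ of all four polygons. Let
$\tau$ be the product of the reflection in the cuffs and the reflection in the
seams, and let $\sigma$ be the half-turn about the midpoint of a seam. These
isometries preserve the orientation and $\gamma$, so they persist on $X(c,t)$.
The involution $\tau$ commutes with $\rho$ and $\sigma$, and
$\sigma\rho\sigma=\rho^{-1}$. Thus \emph{all the maps $\rho^k\sigma$ and
$\rho^k\sigma\tau$ are involutions}.

The map $\tau$ exchanges $Y$ and $Y'$ and fixes two antipodal points of each
cuff. It is therefore the hyperelliptic involution, and these $2n$ points form
the set $W$ of Weierstrass points. The quotient $S=X/\langle\tau\rangle$ is a
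sphere with $2n$ cone points of angle $\pi$, which we identify with $W$.

The group $\langle\rho\rangle$ acts freely on $W$ with two orbits, which we color
\emph{black} and \emph{white}. For $t=0$ this is the alternating coloring of the
vertices of the polygon. So each cuff has one point of each color, and $\sigma$
exchanges the colors. In particular, \emph{any two points of opposite colors are
exchanged by some $\rho^k\sigma$}.

\subsection{Arcs and the curves $\alpha$, $\beta$}

\begin{lemma}\label{lem:arc}
A geodesic arc in $Y$ with both ends on $\partial Y$, and not contained in
$\partial Y$, has length at least $s$.
\end{lemma}

\begin{proof}
The perpendiculars from the centers of the two polygons to the seams cut $Y$ into
$n$ annuli, one around each cuff. In each annulus the cuff is at distance $s/2$
from the other boundary component, because a half-seam is a common perpendicular.
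The arc cannot stay in one annulus, since there are no geodesic bigons. So it
spends length at least $s/2$ in an annulus at each of its two ends.
\end{proof}

Let $\xi\subseteq Y$ be a geodesic arc between two Weierstrass points. Since
$\tau$ is a half-turn at both ends, $\xi\cup\tau\xi$ is a closed geodesic of
length $2|\xi|$. Suppose that $\xi$ is homotopic to a seam, with endpoints
allowed to slide on $\partial Y$. Lift $\xi$ and the seam to arcs joining the
same two lines in $\mathbb{H}^2$. Let $x,x'$ be the signed distances along these
lines from the seam to the ends of $\xi$, counted positively on the same side of
the seam. Then \cite[(2.3.2)]{Bus}
\[
\cosh|\xi|=\cosh s\cosh x\cosh x'-\sinh x\sinh x'.
\]
The twist moves each Weierstrass point by $t/2$ along the oriented boundary of
$Y$. So, for a suitable choice of the positive side, $x\in t/2+c\Z$ and
$x'\in -t/2+c\Z$. Equivalently, $x+x'=jc$ and $x-x'=t+mc$ for integers
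$j\equiv m\pmod 2$. The distance formula becomes
\begin{equation}\label{eq:xi}
\cosh^2\frac{|\xi|}2=\sinh^2\frac s2\,\sinh^2\frac{jc}2
+\cosh^2\frac s2\,\cosh^2\frac{t+mc}2 .
\end{equation}

Let $\alpha$ be the family of geodesics $\xi\cup\tau\xi$ with $(j,m)=(0,0)$, one
for each seam. Let $\beta$ be the family with $(j,m)=(\pm1,-1)$, two for each
seam. (In \cite{GW25} one of these two is listed; the others are their images
under $\sigma$.) Write $\ell_\alpha=2a$, $\ell_\beta=2b$ and $\ell_\gamma=2c$ for
the lengths of the members. By \eqref{eq:cs} and \eqref{eq:xi},
\begin{equation}\label{eq:ab}
\cosh\frac a2=\cosh\frac s2\,\cosh\frac t2,\qquad
\cosh^2\frac b2=\lambda^2+\cosh^2\frac s2\,\cosh^2\frac{c-t}2 .
\end{equation}
In particular,
\begin{equation}\label{eq:ends}
a>c\ \text{ when } t=c,\qquad b>c\ \text{ when } t=0 .
\end{equation}
The seams cut $Y$ and $Y'$ into disks. Hence $\alpha\cup\gamma$ and
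$\beta\cup\gamma$ both fill $X$, while $\gamma$ alone does not.

\subsection{The Teichm\"uller curve}

The quotient $O=X/\langle\rho\rangle$ is a sphere with four cone points of order
$n$, coming from the centers of the polygons. The families $\alpha$ and $\gamma$
project to simple closed geodesics of lengths $2a$ and $2c$ that meet twice; we
keep their names. The pair $(c,t)$ is a Fenchel--Nielsen coordinate on the
Teichm\"uller space $\mathcal{T}_{0,4}$ of $O$. Lifting metrics embeds
$\mathcal{T}_{0,4}$ in $\mathcal{T}_g$. The image is $V=\{X(c,t)\}$, and we
identify it with $\mathcal{T}_{0,4}$.

The rotation $\rho$ turns adjacent polygons in opposite directions. So the
monodromy of $X\to O$, with values in $\Z/n$, is $+1$ at two cone points and $-1$
at the other two. As $n\ge3$, this has two consequences. A homeomorphism of the
orbifold $O$ lifts to $X$ exactly when it preserves the partition of the cone
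points by sign. An essential simple closed curve lifts homeomorphically exactly
when it does not induce this partition.

\section{Fundamental domain}\label{sec:fund}

Let $\Theta$ be the group of transformations of $V$ induced by the
homeomorphisms of $O$ that lift to $X$. Let $\Theta^+$ be the subgroup induced by
those that preserve orientation. Points in one $\Theta$-orbit are isometric
surfaces. Put
\[
F_0=\{0\le t\le c\le a\}\subseteq V .
\]
This is the domain of \cite{GW25}, where $a$ is called $c_\alpha$. (The
definition there also asks that the twist $t_\alpha$ along $\alpha$ satisfy
$|t_\alpha|\le a$. This is automatic, since \eqref{eq:ab} with $\alpha$ and
$\gamma$ exchanged gives $|t_\alpha|<c$.)

\begin{proposition}\label{prop:fund}
One can identify $V$ with the upper half-plane so that the following hold.
\begin{enumerate}
\item $F_0$ is the triangle $\{0\le\re z\le1,\ |z|\ge1\}$. Its sides $t=0$,
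$a=c$, $t=c$ lie on the mirrors of
\[
r_0(z)=-\bar z,\qquad r_1(z)=1/\bar z,\qquad r_2(z)=2-\bar z,
\]
and these reflections generate $\Theta$. In particular, every $\Theta$-orbit
meets $F_0$ exactly once.
\item $\Theta$ is transitive on the essential simple closed curves of $O$ that
lift homeomorphically.
\item $q$ induces a bijection $V/\Theta^+\to q(V)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the standard description of a sphere with four marked points as a torus
modulo $\pm1$; see \cite[Section~2.2.5]{FM}. It identifies $\mathcal{T}_{0,4}$
with the upper half-plane and essential simple closed curves with slopes in
$\mathbb{Q}\cup\{\infty\}$. The extended mapping class group acts on both as
$\mathrm{PGL}_2(\Z)$, and the pure mapping class group acts as the level two
subgroup $\Gamma(2)$. Two curves induce the same partition of the marked points
exactly when their slopes agree mod~$2$, that is, lie in one $\Gamma(2)$-orbit.
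Normalize so that $\gamma=\infty$, $\alpha=0$, and the Dehn twist
$t\mapsto t+2c$ is $z\mapsto z+2$.

Both $\alpha$ and $\gamma$ lift homeomorphically, so the curves that do not are
those of slope $1$ mod~$2$. Thus $\Theta$ is the stabilizer of this class, of
index three in $\mathrm{PGL}_2(\Z)$. It contains $\Gamma(2)$ and $r_1$, which
proves (2). It also contains $r_0$ and $r_2$. The three mirrors bound a triangle
with angles $\pi/2,0,0$, whose area $\pi/2$ is three times the covolume of
$\mathrm{PGL}_2(\Z)$. Hence $r_0,r_1,r_2$ generate $\Theta$.

The reflection $r_0$ fixes $\alpha$ and $\gamma$, so it is $(c,t)\mapsto(c,-t)$,
and then $r_2$ is $(c,t)\mapsto(c,2c-t)$. Comparing fixed sets shows that
$\{0\le\re z\le1\}=\{0\le t\le c\}$ and $\{\re z\ge0\}=\{t\ge0\}$. The reflection
$r_1$ preserves this half-plane and exchanges $a$ and $c$. By \eqref{eq:ab}, a
point of the half-plane is determined by $(a,c)$. So in the half-plane the mirror
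of $r_1$ is $\{a=c\}$. By \eqref{eq:ends}, the side $|z|>1$ is the one where
$a>c$. This proves (1).

For (3), let $f:X\to X'$ be an orientation-preserving isometry between points of
$V$. It commutes with the hyperelliptic involutions, which are unique. The group
$\mathrm{Aut}(X)/\langle\tau\rangle$ is a finite group of M\"obius
transformations, so it is cyclic, dihedral, $A_4$, $S_4$ or $A_5$. In each of
these, all cyclic subgroups of a given order $n\ge3$ are conjugate. After
composing $f$ with an automorphism, we may therefore assume that $f^{-1}\rho f$
is $\rho^k$ or $\rho^k\tau$, with $k$ prime to $n$. A fixed point of $\rho^k\tau$
would lie over one of the two fixed points of $\rho^k$ in $S$, so it would be the
center of a polygon. But the centers are fixed by $\rho$ and moved by $\tau$.
Since $f^{-1}\rho f$ has fixed points, it equals $\rho^k$. So $f$ is the lift of
an isometry $O\to O'$, and $X'\in\Theta^+X$.
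\end{proof}

\section{Classification of systoles}\label{sec:sys}

The goal of this section is the following statement.

\begin{proposition}\label{prop:sys}
Let $X\in F_0$.
\begin{enumerate}
\item If $X\in\Pg$, then $c\le b$.
\item If $c\le b$, then the systoles of $X$ are exactly the members of $\alpha$,
$\beta$, $\gamma$ that have length $2c$.
\end{enumerate}
\end{proposition}

We use the standard cut-and-paste fact that on a closed hyperbolic surface
systoles are simple, and two distinct systoles meet in at most one point.

\subsection{Systoles and involutions}

In this subsection $X$ is any point of $V$. A systole through a Weierstrass point
is reversed by $\tau$, so it contains exactly two Weierstrass points. If two such
systoles meet at $p$, they also meet at $\tau p$. Therefore
\begin{equation}\label{eq:meet}
\text{two distinct systoles that both meet $W$ are disjoint outside $W$.}
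\end{equation}

\begin{lemma}\label{lem:inv}
If $\eta$ is a systole and $\phi$ is an orientation-preserving isometric
involution, then $\phi\eta$ is equal to $\eta$ or disjoint from it.
\end{lemma}

\begin{proof}
Otherwise $\eta\cap\phi\eta$ is a single point, which $\phi$ fixes. Then $\phi$
is a half-turn about a point of $\eta$, so $\phi\eta=\eta$ after all.
\end{proof}

\begin{lemma}\label{lem:disk}
Let $\eta$ be a systole disjoint from $W$. Its image $\bar\eta\subseteq S$ is a
simple closed geodesic bounding a disk $\Delta$ that contains at least three cone
points, all of the same color.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:inv}, applied to $\tau$, shows that $\bar\eta$ is simple. Let
$\Delta$ be a component of $S\setminus\bar\eta$ with at most half the area of
$S$. If $\Delta$ has $N$ cone points, its area is $(N-2)\pi$ by Gauss--Bonnet. So
$N\ge3$.

Let $\phi=\rho^k\sigma$. Lemma~\ref{lem:inv}, applied to $\phi$ and $\phi\tau$,
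shows that $\phi\bar\eta$ is equal to $\bar\eta$ or disjoint from it. The disks
$\Delta$ and $\phi\Delta$ have the same area, at most half the total. So neither
lies strictly inside the other, and they cannot cover $S$. Hence they are equal
or disjoint.

Suppose that $\Delta$ contains both colors. Then it contains a cone point $p$ and
two cone points $p',p''$ of the other color. Choose involutions $\phi',\phi''$ of
the form $\rho^k\sigma$ with $\phi'p=p'$ and $\phi''p=p''$. By the previous
paragraph, both preserve $\Delta$. Both preserve orientation, so both rotate
$\bar\eta$ through half its length. Orientation-preserving isometries of $S$ that
agree on a curve are equal. This contradicts $p'\ne p''$.
\end{proof}

\begin{lemma}\label{lem:bicolor}
If the systoles of $X$ fill, then one of them passes through a black point and a
white point.
\end{lemma}

\begin{proof}
A simple arc in $S$ that joins two cone points and avoids the others has a closed
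curve as its preimage in $X$. Let $H_\bullet\subseteq H_1(X;\Z/2)$ be spanned by
the curves obtained from arcs with two black ends. Define $H_\circ$ likewise
using white ends. The map $\sigma$ exchanges these two subspaces. They are
orthogonal for the intersection form, since $\tau$ pairs off the intersection
points of a black curve and a white curve.

Suppose that no systole passes through both colors. We claim that the class of
every systole $\eta$ lies in $H_\bullet\cup H_\circ$. This is clear if $\eta$
meets $W$. Otherwise, take $\Delta$ from Lemma~\ref{lem:disk}. If $\Delta$ has an
odd number of cone points, then $\eta$ bounds the preimage of $\Delta$, and its
class is zero. If the number is even, join the cone points in pairs by disjoint
arcs in $\Delta$. The double cover is trivial over the rest of $\Delta$, and one
sheet gives a homology from $\eta$ to the sum of the curves over these arcs. This
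proves the claim.

Since the systoles fill, their union is connected and each of them crosses
another. Two systoles that cross have intersection number $1$. So no systole has
its class in $H_\bullet\cap H_\circ$, and crossing systoles lie in the same one
of the two subspaces. By connectedness all systoles lie in the same one. This is
impossible, because $\sigma$ permutes the systoles and exchanges the subspaces.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sys}(1)]
Take a systole $\eta$ through both colors. No two of the systoles $\rho^k\eta$,
$0\le k<n$, share a Weierstrass point, so by \eqref{eq:meet} they are pairwise
disjoint. Thus $\eta$ maps homeomorphically onto a simple closed geodesic of $O$.
By Proposition~\ref{prop:fund}(2), the $\Theta$-orbit of $X$ contains a point at
which the cuffs are systoles. Using $r_0$ and $r_2$, which fix $\gamma$, we can
arrange that $0\le t\le c$ at this point. As the cuffs are systoles, we also have
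$c\le a$ and $c\le b$ there. So the point lies in $F_0$, and it is $X$ by
Proposition~\ref{prop:fund}(1).
\end{proof}

\subsection{The region $c\le b$}

The next lemma is the only estimate we need.

\begin{lemma}\label{lem:ineq}
If $X\in F_0$ and $c\le b$, then $c<2s$.
\end{lemma}

\begin{proof}
Suppose that $s\le c/2$, and put $\mu=\sinh^2(c/4)$. One of $t$ and $c-t$ lies in
$[0,c/2]$. Since $c\le a$ and $c\le b$, the corresponding formula in
\eqref{eq:ab} gives
\[
(1+2\mu)^2=\cosh^2\frac c2\le\lambda^2+\cosh^2\frac s2\,\cosh^2\frac c4
\le\lambda^2+(1+\mu)^2 .
\]
Thus $\lambda^2\ge2\mu+3\mu^2$. On the other hand, \eqref{eq:cs} gives
\[
\lambda^2<\lambda\le\sinh\frac c4\,\sinh\frac c2=2\mu\sqrt{1+\mu}\le2\mu+\mu^2 ,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sys}(2)]
Let $\eta$ be a systole other than a cuff. It suffices to show that $\eta$
belongs to $\alpha$ or $\beta$ and has length $2c$. Its length is at most
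$2c<4s$, so by Lemma~\ref{lem:arc} it crosses $\gamma$ fewer than four times. As
$\gamma$ separates $Y$ from $Y'$, it crosses at most twice.

\emph{Step 1: $\eta$ meets $W$.} If not, take three cone points in the disk
$\Delta$ of Lemma~\ref{lem:disk}. The cuffs through them project to three
disjoint arcs in $S$. Each arc ends at a point of the other color, so it leaves
$\Delta$. Hence $\eta$ crosses $\gamma$ at least three times, a contradiction. It
follows that $\eta$ meets $\gamma$ just in its two Weierstrass points, and
$\eta=\xi\cup\tau\xi$ for an arc $\xi\subseteq Y$ with $|\xi|\le c$.

\emph{Step 2: $\xi$ is homotopic to a seam.} The arc $\xi$ avoids the centers of
the polygons. Indeed, since $n\ge3$, the systole $\rho\eta$ would cross $\eta$ at
such a center, contrary to \eqref{eq:meet}. For $0<k<n$, the map $\rho^k$ fixes
only the centers, so it moves the midpoint of $\xi$, and $\rho^k\xi\ne\xi$. By
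\eqref{eq:meet}, the interiors of $\xi$ and $\rho^k\xi$ are then disjoint. So the
interior of $\xi$ embeds in $Y/\langle\rho\rangle$, which is a disk with two cone
points. Its image has a cone point on each side, since there are no geodesic
monogons or bigons. Up to homotopy only one simple arc separates the two cone
points, namely the image of the seams.

\emph{Step 3: comparing lengths.} We can now apply \eqref{eq:xi}, with
$0\le t\le c$. If $j$ and $m$ are even, then $|t+mc|\ge t$. So $|\xi|\ge a$, and
equality requires $j=0$, and either $m=0$ or $t=c$. If $j$ and $m$ are odd, then
$|t+mc|\ge c-t$. So $|\xi|\ge b$, and equality requires $j=\pm1$, and either
$m=-1$ or $t=0$. But $|\xi|\le c\le\min(a,b)$. Hence $|\xi|=a=c$ in the first
case and $|\xi|=b=c$ in the second. Now \eqref{eq:ends} excludes $t=c$ in the
first case and $t=0$ in the second. So $\eta$ belongs to $\alpha$ or $\beta$ and
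has length $2c$.
\end{proof}

\section{Thurston spine}\label{sec:main}

Recall that $\alpha\cup\gamma$ and $\beta\cup\gamma$ fill and $\gamma$ does not.
So Proposition~\ref{prop:sys} gives
\begin{equation}\label{eq:spine}
F_0\cap\Pg=\{X\in F_0 : c=\min(a,b)\}.
\end{equation}
It remains to solve $a=c$ and $b=c$ using \eqref{eq:ab}.

\subsection{The point with three families of systoles}

Let $c_0$ be the value of $c$ for which $s=c$. Let $c_1$ be the value for which
$b(c,c)=c$. It exists and is unique, because $b(c,c)$ decreases from $+\infty$.
Since $b(c,c)>s$, we have $c_0<c_1$. In the strip $0\le t\le c$, the solutions of
$a=c$ and of $b=c$ are respectively
\begin{align*}
t&=t_0(c)=2\arccosh\frac{\cosh(c/2)}{\cosh(s/2)}, && c\ge c_0,\\
t&=t_1(c)=c-2\arccosh\frac{\sqrt{\cosh^2(c/2)-\lambda^2}}{\cosh(s/2)},
&& c\ge c_1 .
\end{align*}
For fixed $c\ge c_0$, the slice of $F_0$ is the interval $t_0(c)\le t\le c$. Along
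it $b$ decreases strictly, from $B(c):=b(c,t_0(c))$ to $b(c,c)$.

\begin{lemma}\label{lem:triple}
The function $B$ is strictly decreasing, and $B(c_M)=c_M$ for a unique $c_M$,
which exceeds $c_1$. The point $X_M=(c_M,t_0(c_M))$ is the only point of $F_0$
with $a=b=c$, and the only one where the systole length is maximal.
\end{lemma}

\begin{proof}
Differentiate $\log\cosh(t_0/2)=\log\cosh(c/2)-\log\cosh(s/2)$ for $c>c_0$. Since
$s$ decreases, $t_0'\tanh(t_0/2)>\tanh(c/2)$, and since $t_0<c$, this gives
$t_0'>1$. So $s$ and $c-t_0$ both decrease strictly, and by \eqref{eq:ab} so does
$B$. As $B(c_1)>b(c_1,c_1)=c_1$, there is a unique $c_M$ with $B(c_M)=c_M$, and
$c_M>c_1$. Thus $X_M$ is the only point with $a=b=c$.

By Proposition~\ref{prop:sys}(2), the systole length at $X_M$ is $2c_M$. At any
other point of $F_0$, either $c<c_M$, or else $c\ge c_M$ and $b<B(c_M)=c_M$. In
both cases the systole is shorter.
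\end{proof}

\subsection{The main theorem}

Part (1) below is \cite[Theorem~5.4]{GW25}, whose functions $u_0,u_1$ are
$t_0(c)/c$ and $t_1(c)/c$.

\begin{theorem}\label{thm:main}
Let $g\ge2$.
\begin{enumerate}
\item $F_0\cap\Pg=A_0\cup A_1$, where
\[
A_0=\{(c,t_0(c)):c_0\le c\le c_M\},\qquad
A_1=\{(c,t_1(c)):c_1\le c\le c_M\}.
\]
These arcs meet only at $X_M$, where the systoles are
$\alpha\cup\beta\cup\gamma$. Elsewhere the systoles are $\alpha\cup\gamma$ on
$A_0$ and $\beta\cup\gamma$ on $A_1$.
\item $q(V\cap\Pg)$ is a circle about a puncture of $q(V)$, together with a
segment from this circle to the singular point.
\item The preimage of $q(V\cap\Pg)$ in $\mathcal{M}_{0,4}$ is a theta graph with
one puncture in each complementary region.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We use \eqref{eq:spine} and Lemma~\ref{lem:triple}. A point of $F_0$ has
$a=c\le b$ exactly when $c\ge c_0$, $t=t_0(c)$ and $c\le B(c)$. This is the arc
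$A_0$. The slice of $F_0$ at $c$ contains a point with $b=c$ exactly when
$c\ge c_1$ and $c\le B(c)$, and that point is $(c,t_1(c))$. This is the arc
$A_1$. The systoles are given by Proposition~\ref{prop:sys}(2).

(2) In the triangle $F_0$, the arc $A_0$ runs along the side $|z|=1$ from the
corner $i$ to $X_M$. The arc $A_1$ runs from $X_M$ through the interior to the
side $\re z=1$, and so cuts off the ideal vertex $1$. By
Proposition~\ref{prop:fund}, $q(V)$ is the double of $F_0$, with punctures
$\infty$ and $1$ and singular point $i$. In the double, $A_1$ becomes a circle
about the puncture $1$, and $A_0$ is a segment from this circle to $i$.

(3) The four images of $F_0$ under $\langle r_0,r_1\rangle$ form the ideal
quadrilateral with vertices $\infty,-1,0,1$ (Figure~\ref{fig:spine}). Gluing the
two sides at $\infty$ to each other, and likewise the two sides at $0$, gives
$V/\Gamma(2)=\mathcal{M}_{0,4}$. The copies of $A_0$ form one edge from $X_M$ to
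$r_0X_M$. The two copies of $A_1$ that end on the sides at $\infty$ are glued
into a second such edge, and the other two copies into a third. These three
edges separate the three punctures from each other.
\end{proof}

\begin{remark}\label{rem:theta}
The theta graph contains a circle about the puncture $\infty$ and a circle about
the puncture $0$, representing the Dehn twists along $\gamma$ and $\alpha$. Such
circles cannot be chosen disjoint. Each must cross the line $t=0$, which joins
these two punctures, and by Theorem~\ref{thm:main}(1) this line meets the spine
only at $(c_0,0)$.
\end{remark}

\begin{corollary}\label{cor:tree}
The set $V\cap\Pg$ is a trivalent tree. It is a deformation retract of $V$,
equivariantly for the stabilizer of $V$ in the extended mapping class group.
\end{corollary}

\begin{proof}
The arc $A_0\cup A_1$ cuts $F_0$ into two pieces, one at each ideal vertex. The
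closure of each piece in $F_0$ is homeomorphic to $[0,1]\times[0,\infty)$, with
$[0,1]\times\{0\}$ in $A_0\cup A_1$ and each of the two boundary rays in a side
of $F_0$. Collapsing the second factor deforms $F_0$ onto $A_0\cup A_1$ and keeps
every side within itself. By reflection, this extends to a $\Theta$-equivariant
deformation retraction of $V$ onto $V\cap\Pg$.

By Proposition~\ref{prop:fund}(3), a mapping class that preserves $V$ keeps every
point in its $\Theta$-orbit. It acts analytically and $\Theta$ is countable, so
it acts on $V$ as an element of $\Theta$. This gives the stated equivariance.
Finally, $V\cap\Pg$ covers a theta graph and is contractible, so it is a
trivalent tree.
\end{proof}

\end{document}
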